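\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz-cd,microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cDisk}{\mathcal{D}\mathrm{isk}}
\newcommand{\cMan}{\mathcal{M}\mathrm{fld}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\ks}{\mathrm{ks}}
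\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ori}{\mathfrak{o}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Psh}{PSh}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Simplicial models for manifold calculus:\\ existence and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simplicial model of a $d$-manifold $M$ is a cofinal functor $\Delta^{op}\to\cDisk_{/M}$. For $M$ closed and smooth, Haya Enriquez constructed one from any finite simplicial set with realization homeomorphic to $M$, and predicted a version for manifolds with boundary. We prove that version, and we allow a cell-like map in place of the homeomorphism.

We also prove the converse for closed manifolds. A simplicial set $X$ underlies a model of $M$ if and only if it is finite, $|X|$ is a homology $d$-manifold, and a resolution of $|X|$ has the same configuration category as $M$. It follows that the non-triangulable $E_8$-manifold has a model, while in every dimension at least $5$ some closed topological manifolds have none.
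\end{abstract}

\begingroup\small\tableofcontents\endgroup

\section{Introduction}

Fix $d\geq1$ and a $d$-manifold $M$ without boundary. Let $\cDisk_{/M}$ be the $\infty$-category of finite disjoint unions of open $d$-disks embedded in $M$. The limit of the Taylor tower of a presheaf $F$ \cite{Wei99,BW13} and the factorization homology of a disk algebra $\mathcal A$ \cite{AF15} are
\[
T_\infty F(M)\simeq\lim_{U\in(\cDisk_{/M})^{op}}F(U),\qquad
\int_M\mathcal A\simeq\colim_{U\in\cDisk_{/M}}\mathcal A(U).
\]
A cofinal functor $\Gamma:\Delta^{op}\to\cDisk_{/M}$ turns the first into a totalization and the second into a geometric realization. We call such a functor a \emph{simplicial model} of $M$. Composing with $\pi_0:\cDisk_{/M}\to\Fin$ gives its \emph{underlying simplicial set}. The functor $\pi_0$ is itself a presentation of the configuration category of $M$ \cite{BW18,HEa}.

The prototype is Sinha's cosimplicial model for long knots \cite{Sin09}. Boavida de Brito, Lambrechts, Pryor and Songhafouo Tsopm\'en\'e \cite{BLPS} obtained a cosimplicial model for $T_\infty F(M)$ when $M$ is closed, starting from a finite simplicial set $X$ with $|X|\cong M$. (We know their work through the accounts in \cite{HEa,HEc}.) Under the same hypothesis, Haya Enriquez \cite[Theorem 1.1]{HEa} proved that $X$ underlies a simplicial model of $M$. He also formulated the expected statement for compact manifolds with boundary, and left it open.

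Our first result proves this statement under a weaker hypothesis. For a manifold $M$ with boundary, the objects of $\cDisk^\partial_{/M}$ consist of a collar of $\partial M$ and finitely many disks. Collapsing the collar and taking components defines $\pi_0:\cDisk^\partial_{/M}\to\Fin_*$. Call a map $f:M\to Y$ a \emph{hereditary equivalence} if $f^{-1}(O)\to O$ is a weak homotopy equivalence for every open $O\subset Y$. Examples are homeomorphisms, cell-like maps between compact ANRs \cite{Lac69}, vector bundle projections, and the inclusion of the interior of a manifold with boundary.

\begin{theorem}\label{thm:existence}
Let $M$ be a smooth or topological $d$-manifold with compact, possibly empty, boundary. Let $A\subset X$ be finite simplicial sets and $f:(M,\partial M)\to(|X|,|A|)$ a map. Assume that $M\to|X|$ is a hereditary equivalence and that $\partial M\to|A|$ is a weak homotopy equivalence. Then there is a cofinal functor $\Gamma_f$ fitting into a commutative triangle
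\[
\begin{tikzcd}
\Delta^{op}\arrow[dr,"X/A"']\arrow[r,"\Gamma_f"] & \cDisk^\partial_{/M}\arrow[d,"\pi_0"]\\
& \Fin_*.
\end{tikzcd}
\]
\end{theorem}

When $f$ is a homeomorphism of pairs, this is the statement predicted in \cite{HEa}. If moreover $\partial M=\emptyset$, it is the main theorem of that paper.

Our second result shows that, for closed manifolds, the hypothesis cannot be weakened further, except by replacing $M$ with a manifold having the same configuration category. A polyhedron $Y$ is a \emph{homology $d$-manifold} if $H_*(Y,Y\setminus y;\Z)\cong H_*(\R^d,\R^d\setminus0;\Z)$ for all $y$. If $Y$ is compact, a \emph{resolution} of $Y$ is a cell-like map $N\to Y$ from a closed topological $d$-manifold. Resolutions always exist (see Section \ref{sec:main}).

\begin{theorem}\label{thm:classification}
Let $M$ be a closed smooth or topological $d$-manifold and $X:\Delta^{op}\to\Fin$ a functor. The following are equivalent.
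\begin{enumerate}
\item $X$ underlies a simplicial model of $M$.
\item $X$ is finite, $|X|$ is a homology $d$-manifold, and for some (equivalently, every) resolution $f:N\to|X|$ there is an equivalence $\Phi:\cDisk_{/N}\to\cDisk_{/M}$ over $\Fin$.
\end{enumerate}
If $d\leq2$, these conditions hold exactly when $X$ is finite and $|X|\cong M$. If $d\geq3$, every simplicial model of $M$ over $X$ is equivalent to $\Phi\circ\Gamma_f$ for some such $\Phi$.
\end{theorem}

In particular, two closed $d$-manifolds with models over the same simplicial set have equivalent configuration categories. Both theorems rely on a criterion for cofinality that involves only the underlying homotopy type.

\begin{theorem}\label{thm:recognition}
Let $d\geq3$, let $M$ be as in Theorem \ref{thm:existence}, and let $J$ be a small sifted $\infty$-category, such as $\Delta^{op}$. A functor $\Gamma:J\to\cDisk^\partial_{/M}$ is cofinal if and only if the map of spaces $\colim_J\Gamma\to M$ is an equivalence.
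\end{theorem}

For topological manifolds, these results relate simplicial models to triangulations. Write $\ks(M)\in H^4(M;\Z/2)$ for the Kirby--Siebenmann class.

\begin{corollary}\label{cor:triangulation}
Let $M$ be a closed topological $d$-manifold.
\begin{enumerate}
\item Freedman's $E_8$-manifold has a simplicial model, although it is not triangulable.
\item If $\Sq^1\ks(M)\neq0$, then $M$ has no simplicial model. Such manifolds exist for every $d\geq5$.
\item Suppose that $d=5$, or that $d\geq5$ and $H^3(M;\Z)$ has no $2$-torsion. Then $M$ has a simplicial model if and only if it is triangulable.
\end{enumerate}
\end{corollary}

\subsection{Overview of the proof}

Section \ref{sec:disks} proves the criterion by induction on the number of points in a configuration. One consequence is that any contractible open subset of $M$ determines an object of $\cDisk_{/M}$, even if it is not a disk.

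Section \ref{sec:realization} associates to a finite union of closed intervals $C\subset[0,1]$ the subspace $|X|_C$ of points whose coordinates lie in $C$. Its components are contractible and are indexed by the simplices of $X$ of a fixed degree. The idea of building a model from subintervals in this way is due to \cite{BLPS}, and a version with points in place of intervals underlies \cite{HEa}. The description of $|X|$ by subsets of $[0,1]$ is close to Drinfeld's \cite{Dri04}. We show that sheaves on $|X|$ satisfy descent for these subspaces. Gluing sheaves along cell attachments also appears in \cite{HEb}, where it is used to compute exit path categories. In Section \ref{sec:construction} we define $\Gamma_f$ by taking preimages of small neighbourhoods of $|A|\cup|X|_C$, and we deduce its cofinality from descent.

Section \ref{sec:converse} reverses the construction. A simplicial model gives compatible maps from the configuration spaces of $|X|$ to those of $M$. The map on two-point configurations bounds the dimension of $X$. It also provides a Thom class, which forces $|X|$ to be a homology manifold. This step is a local form of McCrory's characterization of homology manifolds \cite{McC77}. Finally, we show that the spaces of chains in $\cDisk_{/M}$ are plus constructions of spaces that depend only on $X$.

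The proofs do not use the results of \cite{BLPS,HEa,HEb}.

\subsection{Conventions and notations}

\begin{itemize}
\item $\cS$ is the $\infty$-category of spaces. Topological spaces are viewed in $\cS$ through their singular complexes. Limits, colimits and fibres are $\infty$-categorical, and $|\cC|$ is the classifying space of $\cC$.
\item A functor is cofinal if restriction along it preserves colimits. Cofiltered posets are nonempty, hence weakly contractible.
\item $\Fin$ and $\Fin_*$ are the categories of finite sets and finite pointed sets. We set $X/\emptyset=X_+$, and drop this base point when there is no boundary.
\item A simplicial set is finite if it has finitely many nondegenerate simplices. Its realization is then a compact polyhedron \cite[\S4.6]{FP90}.
\item Manifolds are Hausdorff and second countable. Embeddings are smooth or topological according to the manifolds involved.
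\end{itemize}

\section{Recollections on $\infty$-categories}

\subsection{Cofinality and open covers}

Let $y$ denote the Yoneda embedding. By Quillen's Theorem A \cite[4.1.3.1]{HTT}, a functor $F:J\to\cC$ is cofinal if and only if $\colim_JyF$ is terminal in $\Psh(\cC)$. Right adjoints and localizations are cofinal. So are cartesian fibrations with weakly contractible fibres \cite[4.1.3.2]{HTT}.

We often use the following form of the Seifert--van Kampen theorem.

\begin{theorem}[{\cite[A.3.1]{HA}}]\label{svk}
Let $a\mapsto Z_a$ be a monotone family of open subsets of a topological space $Z$, indexed by a poset. If $\{a:z\in Z_a\}$ is weakly contractible for every $z\in Z$, then $\colim_aZ_a\to Z$ is an equivalence.
\end{theorem}

\subsection{Chains and localizations}\label{sec:chains}

Let $\cC\to\cE$ be a functor to an ordinary category, and let $\sigma=(S_0\to\dots\to S_r)$ be a chain in $\cE$. We write $\cC[\sigma]$ for the fibre of $\Fun([r],\cC)\to\Fun([r],\cE)$ over $\sigma$. It is a space when $\cC\to\cE$ is conservative. We need three facts.
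\begin{enumerate}
\item[(C1)] Let $r>0$ and $\sigma'=(S_0\to\dots\to S_{r-1})$. Evaluation at the last vertex $\cC[\sigma]\to\cC[S_r]$ is a cocartesian fibration. Its fibre over $c$ is the union of those components of $\cC_{/c}[\sigma']$ on which the induced morphism $S_{r-1}\to S_r$ is the one in $\sigma$.
\item[(C2)] Sending $\cC$ to $\sigma\mapsto\cC[\sigma]^\simeq$ is a fully faithful functor from $\infty$-categories over $\cE$ to presheaves on the category of simplices of $\cE$. This is the sliced form of the embedding of $\infty$-categories into simplicial spaces as complete Segal spaces.
\item[(C3)] If $\cC$ is an ordinary category and every $\cC[\sigma]$ is weakly contractible, then $\cC\to\cE$ is the $\infty$-categorical localization at the morphisms it inverts \cite[Key Lemma 1.3.6]{Hin16}.
\end{enumerate}

\subsection{Acyclic maps}

A map of spaces is \emph{acyclic} if its fibres have the integral homology of a point. Acyclic maps are stable under composition, base change, cobase change and colimits. They are bijective on $\pi_0$ and surjective on $\pi_1$, and they are equivalences if they are also injective on $\pi_1$. An integral homology isomorphism whose target has simply connected components is acyclic. See \cite{HH79,Rap19}. Conditions on $\pi_1$ are always meant at every base point.

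\section{Disks and configuration spaces}\label{sec:disks}

\subsection{The category of disks}

Fix a closed $(d-1)$-manifold $L$, possibly empty. The $\infty$-category $\cMan^\partial$ has as objects the $d$-manifolds with boundary identified with $L$. Its mapping spaces are the spaces of embeddings that restrict to the identity of $L$. The full subcategory $\cDisk^\partial$ consists of the manifolds
\[
D_S=(L\times[0,1))\sqcup(S\times\R^d),\qquad S\in\Fin,
\]
and $\pi_0$ sends $D_S$ to $S_+$. We omit $\partial$ when $L=\emptyset$. Let $\Conf_S(V)$ be the space of injections of $S$ into $V$, or into its interior if $V$ is a manifold with boundary.

The following facts are standard. They come from the contractibility of spaces of collars and, in the topological case, from Kister's theorem. See \cite[\S2]{AF15}, in particular Lemma 2.12 and its proof, and \cite[\S5.4.1]{HA}.
\begin{enumerate}
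\item[(D1)] Evaluation at the centres $\Emb(D_S,V)\to\Conf_S(V)$ is surjective. Its naturality square for any morphism $V\to W$ is cartesian.
\item[(D2)] The functor $\pi_0:\cDisk^\partial_{/M}\to\Fin_*$ is conservative.
\item[(D3)] Let $L=\emptyset$. The inclusion of a union of components is a $\pi_0$-cartesian morphism of $\cDisk_{/V}$. There is an equivalence $\cDisk_{/V}[S]\simeq\Conf_S(V)$, natural in $V$ and in injections of finite sets.
\end{enumerate}

For $V\in\cMan^\partial_{/M}$, we also write $y(V)$ for the presheaf $\Map_{/M}(-,V)$ on $\cDisk^\partial_{/M}$. In particular $y(M)$ is terminal.

\begin{lemma}\label{lem:criterion}
Let $J'\to J$ be a functor and $V:J\to\cMan^\partial_{/M}$ a diagram. The map $\colim_{J'}y(V)\to\colim_Jy(V)$ is an equivalence if and only if $\colim_{J'}\Conf_n(V)\to\colim_J\Conf_n(V)$ is an equivalence for all $n\geq0$.

In particular, $\Gamma:J'\to\cDisk^\partial_{/M}$ is cofinal if and only if $\colim_{J'}\Conf_n(\Gamma)\simeq\Conf_n(M)$ for all $n\geq0$.
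\end{lemma}

\begin{proof}
By (D1), the value of $y(V)$ at $e:D_S\to M$ is the fibre of $\Conf_S(V)\to\Conf_S(M)$ over the centres of $e$. Colimits of spaces commute with taking fibres, and every configuration occurs as such a set of centres. This gives the first claim. For the second, take $J=(J')^\rhd$ and send the cone point to $M$.
\end{proof}

The same formula for mapping spaces shows that, for a smooth manifold $M$, the smooth and topological versions of $\cDisk_{/M}$ are equivalent over $\Fin$.

\subsection{Recognizing equivalences}

\begin{proposition}\label{prop:recognition}
Let $d\geq3$, let $J'\to J$ be a functor of small $\infty$-categories, and let $V:J\to\cMan^\partial_{/M}$. Suppose that for every $r\geq0$:
\begin{enumerate}
\item $\colim_{J'}V^r\to\colim_JV^r$ is an equivalence;
\item $\colim_JV^r\to M^r$ is injective on $\pi_1$.
\end{enumerate}
Then $\colim_{J'}\Conf_k(V)\to\colim_J\Conf_k(V)$ is an equivalence for every $k\geq0$.
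\end{proposition}

\begin{proof}
Passing to interiors, we may assume that $L=\emptyset$. For a functor $F:\cMan_{/M}\to\cS$, write $F_J=\colim_JF(V)$, and similarly $F_{J'}$. Put $F^{k,r}(W)=\Conf_k(W)\times W^r$. We show by induction on $k$ that $F^{k,r}_{J'}\to F^{k,r}_J$ is an equivalence for all $r$. The case $k=0$ is the first hypothesis.

Let $B=F^{k,r}$, $T=F^{k+1,r}$ and $n=k+r+1$. The natural maps $T(W)\subset B(W)\times W\to B(W)$ give a square
\[
\begin{tikzcd}
T(W)\arrow[r]\arrow[d] & B(W)\times_{B(M)}T(M)\arrow[d]\\
B(W)\times W\arrow[r] & B(W)\times M,
\end{tikzcd}
\]
natural in $W\in\cMan_{/M}$. The map $T(M)\to B(M)$ is a fibre bundle \cite{FN62}. So the upper right corner is the open subset of $B(W)\times M$ where the last point differs from the first $k$ points. This subset and $B(W)\times W$ cover $B(W)\times M$, and their intersection is $T(W)$. Hence the square is a pushout.

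Taking colimits over $J'$ and over $J$ gives a map between two pushout squares of spaces over $M^n$. By universality of colimits, the three corners other than $T_J$ are
\[
F^{k,r+1}_J,\qquad B_J\times_{B(M)}T(M),\qquad B_J\times M,
\]
and similarly for $J'$. By induction, the map of squares is an equivalence on these corners. Now pull back along the disjoint union of the universal covers of the components of $M^n$, and denote this operation by a tilde. The squares remain pushouts. By Mayer--Vietoris, $\widetilde T_{J'}\to\widetilde T_J$ is an integral homology isomorphism.

The subspace $T(W)\subset W^n$ is the complement of finitely many diagonals of codimension $d\geq3$, so the inclusion has simply connected fibres. This property of maps is stable under colimits. Together with the two hypotheses, it shows that $T_{J'}\to M^n$ and $T_J\to M^n$ are injective on $\pi_1$. The components of $\widetilde T_{J'}$ and $\widetilde T_J$ are therefore simply connected. By Whitehead's theorem $\widetilde T_{J'}\to\widetilde T_J$ is an equivalence, and hence so is $T_{J'}\to T_J$.
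\end{proof}

\begin{definition}
A manifold $V\in\cMan^\partial$ is a \emph{weak disk} if some morphism $D_S\to V$ is a homotopy equivalence of underlying spaces.
\end{definition}

The next statement can also be derived directly from the Fadell--Neuwirth fibrations, and we claim no novelty for it. It holds in every dimension.

\begin{corollary}\label{cor:weakdisk}
The inclusion of $\cDisk^\partial_{/M}$ into the full subcategory of $\cMan^\partial_{/M}$ spanned by the weak disks has a right adjoint $R$. The counit $RV\to V$ induces equivalences on all configuration spaces.
\end{corollary}

\begin{proof}
Let $j:D_S\to V$ be a homotopy equivalence. By Lemma \ref{lem:criterion}, it suffices to show that $j$ induces equivalences on configuration spaces, since $D_S$ then represents $y(V)$. For $d\geq3$, apply Proposition \ref{prop:recognition} to $\{0\}\subset[1]$, with $V$ as the ambient manifold. For $d\leq2$, the classification of curves and surfaces shows that $V$ is isomorphic to $D_S$. Then $j$ is an equivalence by (D2).
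\end{proof}

\section{Subspaces of a geometric realization}\label{sec:realization}

\subsection{The subspaces $|X|_K$}

We identify $\Delta^{op}$ with the category $\nabla$ of finite linear orders with at least two elements and monotone maps preserving both endpoints. The object $[p]$ corresponds to the order $\langle p\rangle$ with $p+2$ elements. The geometric simplex $\Delta^p$ is the space of monotone endpoint-preserving maps $t:\langle p\rangle\to[0,1]$.

Points of $|X|$ are classes $[x,t]$ with $x\in X_p$ and $t\in\Delta^p$, subject to $[\theta_*x,t]=[x,t\theta]$. Each point has a unique \emph{normal form}, in which $x$ is nondegenerate and $t$ is injective. One reaches it from any representative by replacing $t$ with the inclusion of its image and then deleting some points of that image. Any finite set of points can be written using a common injective $t$, by taking the union of the images.

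\begin{definition}
A subset $K\subset[0,1]$ is \emph{admissible} if it contains $0$ and $1$ and has finitely many components, at least two. Then $\pi_0K\in\nabla$. We put
\[
X_K=X(\pi_0K),\qquad |X|_K=\{[x,t]:\im t\subset K\}\subset|X|.
\]
For such $t$, let $\bar t:\langle p\rangle\to\pi_0K$ be the induced map. Passing to normal forms shows that $[x,t]\mapsto\bar t_*x$ is a well-defined map $|X|_K\to X_K$. We write $|X|_{K,s}$ and $|X|_{K,S}$ for the preimages of $s\in X_K$ and $S\subset X_K$.

Let $\cI$ be the poset of admissible sets whose components are closed intervals of positive length.
\end{definition}

If $K$ is finite, then each $|X|_{K,s}$ is a single point. Normal forms also show that $|A|_{K,s}=|A|\cap|X|_{K,s}$ for $A\subset X$. Below, interiors are taken relative to $[0,1]$, and $K^\epsilon$ is the closed $\epsilon$-neighbourhood of $K$ in $[0,1]$.

\begin{lemma}\label{lem:pieces}
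Let $X$ be a finite simplicial set and $C\in\cI$.
\begin{enumerate}
\item Each $|X|_{C,s}$ is compact and contractible. For $s=(s_1,\dots,s_n)\in X_C^n$ we have $|X^n|_{C,s}=\prod_i|X|_{C,s_i}$.
\item There is a finite CW structure on $|X|$ in which every $|X|_{C,s}$ and every $|A|$, for $A\subset X$, is a subcomplex. Any union of these subspaces has a basis of open neighbourhoods that deformation retract onto it.
\item Let $K$ be compact and admissible, and let $Z\supset|X|_{K,s}$ be open. Then $|X|_{K^\epsilon,s}\subset Z$ for small $\epsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $|X|_{C,s}$ is a finite union of images of compact polytopes, taken in the nondegenerate simplices. Let $c:C\to C$ collapse each component to one of its points, with $c(0)=0$ and $c(1)=1$. The homotopy $[x,t]\mapsto[x,(1-\lambda)t+\lambda ct]$ contracts $|X|_{C,s}$ to the point $|X|_{c(C),s}$. The product formula follows by writing $n$ points with a common $t$.

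(2) Let $F$ be the set of endpoints of the components of $C$. Cut each $\Delta^p$ into convex cells by the hyperplanes $t_i=a$, for $a\in F$. The open cell containing $t$ has dimension $\#(\im t\setminus F)$. This number does not increase under $t\mapsto t\theta$. The attaching maps of $|X|$ are therefore cellular, and $|X|$ inherits a CW structure. The subspaces in question are closed unions of cells. For the neighbourhoods, see \cite[Proposition A.5]{Hat02}.

(3) For small $\epsilon$ we have $\pi_0K^\epsilon=\pi_0K$. The compact sets $|X|_{K^\epsilon,s}$ decrease with $\epsilon$, and by normal forms their intersection is $|X|_{K,s}$.
\end{proof}

The following lemma is well known; compare \cite{Sin09}. We prove the variant that we need.

\begin{lemma}\label{lem:localization}
The functor $\pi_0:\cI\to\nabla$ is the localization at the morphisms it inverts.
\end{lemma}

\begin{proof}
Let $C\in\cI\cup\{[0,1]\}$, and consider a chain $S_0\to\dots\to S_r\to\pi_0C$ of monotone endpoint-preserving maps with $S_i\in\nabla$. We claim that the poset of its lifts $C_0\subset\dots\subset C_r\subset C$, with $C_i\in\cI$, is weakly contractible. The case $C=[0,1]$ then gives the lemma by (C3). By (C1) and induction, it suffices to treat $r=0$.

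Let $\Omega$ be the space of strictly monotone endpoint-preserving maps from $S_0$ to the interior of $C$ that lift $S_0\to\pi_0C$. It is nonempty and convex. A lift $C_0$ defines a nonempty convex open subset of $\Omega$, consisting of those $t$ that send each $j\in S_0$ into the interior of the $j$-th component of $C_0$. The lifts whose subset contains a given $t$ form a cofiltered poset. Theorem \ref{svk} proves the claim.
\end{proof}

\subsection{Descent}

Let $X$ be finite and let $\cG$ be a sheaf of spaces on $|X|$. For a map $T\to|X|$, write $\cG(T)$ for the global sections of the pullback of $\cG$. If $T$ is a compact subset, then $\cG(T)$ is the colimit of $\cG(O)$ over the open neighbourhoods $O$ of $T$ \cite[7.1.5.6]{HTT}. On a finite-dimensional compact metrizable space, equivalences of sheaves are detected on stalks \cite[\S\S7.2.1, 7.2.3]{HTT}.

For $Z\subset|X|$ open, let $\cI_Z$ be the poset of pairs $(C,s)$ with $C\in\cI$, $s\in X_C$ and $|X|_{C,s}\subset Z$. The order is given by $(C,s)\leq(C',s')$ if $C\subset C'$ and $s$ maps to $s'$.

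\begin{proposition}\label{prop:descent}
The map $\cG(Z)\to\lim_{(C,s)\in\cI_Z^{op}}\cG(|X|_{C,s})$ is an equivalence. In particular, $\cG(|X|)\simeq\lim_{C\in\cI^{op}}\cG(|X|_C)$.
\end{proposition}

\begin{proof}
We show that for every finite simplicial set $g:X'\to X$ over $X$, the map
\begin{equation}\label{eq:descent}
\cG(g^{-1}Z)\longrightarrow\lim_{(C,s)\in\cI_Z^{op}}\cG\big(|X'|_{C,g^{-1}(s)}\big)
\end{equation}
is an equivalence.

Consider a pushout $T=T'\cup_{T_0}T_1$ of finite-dimensional compact metrizable spaces, with $T_0\subset T_1$ closed. Every sheaf on $T$ is the fibre product of the direct images of its pullbacks to $T'$, $T_0$ and $T_1$. Indeed, by proper base change \cite[7.3.1.18]{HTT} this can be checked on the fibres over each point of $T$. Over a point of $T'$ the fibres of $T_0$ and $T_1$ agree. Over any other point the fibre of $T_1$ is a point and the other two are empty.

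A cell attachment $X'=X''\cup_{\partial\Delta[p]}\Delta[p]$ gives such a pushout on realizations. By normal forms, it also gives one on the subspaces $|-|_{C,g^{-1}(s)}$. So both sides of \eqref{eq:descent} send cell attachments to pullbacks. Both are terminal for $X'=\emptyset$. By induction on the dimension and the number of cells, we may assume that $X'=\Delta[p]$.

Define $\cK^o$ like $\cI_Z$, but with open admissible sets, and let $\cK=\cI_Z\cup\cK^o$, ordered in the same way. Put $H(K,s)=\cG(|\Delta[p]|_{K,g^{-1}(s)})$. Note that $|\Delta[p]|_K=\{t:\im t\subset K\}$, which is open when $K$ is. We compare three limits of $H$.

\emph{The limits over $\cK$ and $\cK^o$ agree.} For $(C,s)\in\cI_Z$, the elements of $\cK^o$ above $(C,s)$ form a cofiltered poset, by Lemma \ref{lem:pieces}(3). So $\cK^o\subset\cK$ is cofinal.

\emph{The limits over $\cK$ and $\cI_Z$ agree.} Let $(U,s)\in\cK^o$. Exhaust $U$ by sets $C_j\in\cI$ with $C_j\subset\operatorname{int}C_{j+1}$ and $\pi_0C_j=\pi_0U$. The pairs $(C_j,s)$ are cofinal among the elements of $\cI_Z$ below $(U,s)$. Moreover
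\[
\lim_jH(C_j,s)\simeq\lim_jH(\operatorname{int}C_j,s)\simeq H(U,s).
\]
So $H$ is right Kan extended from $\cI_Z$.

\emph{The limit over $\cK^o$ is $\cG(g^{-1}Z)$.} Let $t\in g^{-1}Z$. By Lemma \ref{lem:pieces}(3) for $K=\im t$, the pairs $(U,s)\in\cK^o$ with $t\in|\Delta[p]|_{U,g^{-1}(s)}$ form a cofiltered poset. Hence the colimit of the sheaves represented by these open sets is the sheaf represented by $g^{-1}Z$, as one sees on stalks. Now take maps into the pullback of $\cG$.

This proves \eqref{eq:descent}. The last assertion of the proposition follows because $|X|_C$ is the finite disjoint union of the sets $|X|_{C,s}$.
\end{proof}

\begin{corollary}\label{cor:contractible}
If $Z$ is contractible, then $\cI_Z$ is weakly contractible.
\end{corollary}

\begin{proof}
For $T\in\cS$, the presheaf $\cG=\Map(-,T)$ is a sheaf by Theorem \ref{svk}. By Lemma \ref{lem:pieces}, the map $T\to\cG(|X|_{C,s})$ given by constant maps is an equivalence. Proposition \ref{prop:descent} then shows that $T\to\Map(|\cI_Z|,T)$ is an equivalence for every $T$.
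\end{proof}

\section{The functor $\Gamma_f$}\label{sec:construction}

Let $A\subset X$ be finite simplicial sets and $M\in\cMan^\partial$.

\begin{definition}
Let $\cB(X,A)$ be the poset of open sets $O\supset|A|$ in $|X|$ such that $|A|\sqcup S\to O$ is a weak homotopy equivalence for some finite $S\subset O\setminus|A|$. A \emph{disk assignment} is a functor $E:\cB(X,A)\to\cDisk^\partial_{/M}$ together with a natural isomorphism $\pi_0E(O)\cong\pi_0(O/|A|)$.
\end{definition}

A disk assignment $E$ determines a simplicial object as follows. For $C\in\cI$, put $K_C=|A|\cup|X|_C$. If $s\in A_C$, then $|X|_{C,s}$ meets $|A|$ in the contractible subcomplex $|A|_{C,s}$. Otherwise it is disjoint from $|A|$. Hence $K_C$ deformation retracts onto the union of $|A|$ with one point for each element of $X_C\setminus A_C$.

Let $\cN_C\subset\cB(X,A)$ be the subposet of open sets containing $K_C$. By Lemma \ref{lem:pieces}(2), those that deformation retract onto $K_C$ form a cofiltered coinitial subposet. By (D2), $E$ sends all morphisms of this subposet to equivalences. So the limit
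\[
\Gamma_E(C)=\lim_{O\in\cN_C}E(O)
\]
exists, is equivalent to $E(O)$ for each $O$ in the subposet, and is preserved by every functor. It is functorial in $C$, being a right Kan extension to the poset $\cB(X,A)\sqcup\cI$ in which $C\leq O$ when $K_C\subset O$.

We have $\pi_0\Gamma_E(C)\cong(X/A)_C$ naturally in $C$. By (D2) and Lemma \ref{lem:localization}, $\Gamma_E$ descends to a functor
\[
\Gamma_E:\Delta^{op}\cong\nabla\longrightarrow\cDisk^\partial_{/M}
\]
lying over $X/A$.

Now let $f$ be as in Theorem \ref{thm:existence} and let $O\in\cB(X,A)$. By the two hypotheses on $f$, the inclusion into $f^{-1}(O)$ of the union of $\partial M$ with a suitable finite set is a weak homotopy equivalence. Thickening this union to a collar and some disks shows that $f^{-1}(O)$ is a weak disk. Corollary \ref{cor:weakdisk} therefore gives a disk assignment
\[
E_f(O)=R(f^{-1}O).
\]
We define $\Gamma_f=\Gamma_{E_f}$.

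\begin{proposition}\label{prop:cofinal}
The functor $\Gamma_f$ is cofinal.
\end{proposition}

\begin{proof}
Fix $n\geq0$ and $T\in\cS$. Let $Q=X/A$, and let $\varphi:\Conf_n(M)\to|Q|^n=|Q^n|$ be induced by $f$. By Theorem \ref{svk}, $\cG(Z)=\Map(\varphi^{-1}Z,T)$ is a sheaf on $|Q^n|$.

The compact set $|Q^n|_C=(K_C/|A|)^n$ has the sets $(O/|A|)^n$, for $O\in\cN_C$, as a basis of neighbourhoods. Using Corollary \ref{cor:weakdisk}, we obtain equivalences
\[
\cG(|Q^n|_C)\simeq\colim_{O\in\cN_C^{op}}\Map\big(\Conf_n(f^{-1}O),T\big)\simeq\Map\big(\Conf_n(\Gamma_f(C)),T\big).
\]
They are natural in $C$ and compatible with the maps from $\Map(\Conf_n(M),T)$. As $T$ is arbitrary, Proposition \ref{prop:descent} gives
\[
\colim_{C\in\cI}\Conf_n(\Gamma_f(C))\simeq\Conf_n(M).
\]
The localization $\cI\to\nabla$ is cofinal, so Lemma \ref{lem:criterion} applies.
\end{proof}

\section{What a simplicial model determines}\label{sec:converse}

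In this section $d\geq3$, the manifold $M$ is closed, and $X$ is a finite simplicial set. We write $Y=|X|$ and $\cB=\cB(X,\emptyset)$. Thus $\cB$ is the poset of open subsets of $Y$ with finitely many components, all contractible.

\subsection{From simplicial objects to disk assignments}

\begin{proposition}\label{prop:assignment}
Let $\Gamma:\Delta^{op}\to\cDisk_{/M}$ be any functor lying over $X$. There is a disk assignment $E:\cB\to\cDisk_{/M}$ with $\Gamma\simeq\Gamma_E$. If $\Gamma$ is cofinal, so is $E$.
\end{proposition}

\begin{proof}
Let $P$ be the poset of pairs $(C,S)$ with $C\in\cI$ and $S\subset X_C$. Here $(C,S)\leq(C',S')$ if $C\subset C'$ and $S$ maps into $S'$. Let $G(C,S)$ be the union of the components of $\Gamma(\pi_0C)$ indexed by $S$. By (D3), this defines a functor $G:P\to\cDisk_{/M}$. For any subset $Z\subset Y$, put
\[
P(Z)=\{(C,S):|X|_{C,S}\subset Z\},\qquad E(Z)=\colim_{P(Z)}yG\in\Psh(\cDisk_{/M}).
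\]

\emph{Representability.} Let $O\in\cB$ and $r\geq0$. The space $\colim_{P(O)}G^r$ is the classifying space of the poset of triples $(C,S,s)$ with $(C,S)\in P(O)$ and $s\in S^r$. Forgetting $S$ maps this poset to $\cI_{O^r}$, formed for the simplicial set $X^r$. This map has a left adjoint, which takes $S=\{s_1,\dots,s_r\}$. Applying Corollary \ref{cor:contractible} to each component of $O^r$, we find that
\begin{equation}\label{eq:powers}
\colim_{P(O)}G^r\longrightarrow(\pi_0O)^r
\end{equation}
is an equivalence.

Choose one point in each component of $O$, and write these points with a common injective $t$. By Lemma \ref{lem:pieces}(3) for $K=\im t$, there is $a=(C,S)\in P(O)$ such that $S\to\pi_0O$ is bijective. By \eqref{eq:powers}, Proposition \ref{prop:recognition} applies to $\{a\}\subset P(O)$. Lemma \ref{lem:criterion} then shows that $yG(a)\to E(O)$ is an equivalence. So $E$ restricts to a functor $\cB\to\cDisk_{/M}$. The case $r=1$ of \eqref{eq:powers} identifies $\pi_0E(O)$ with $\pi_0O$, naturally in $O$.

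\emph{Comparison with $\Gamma$.} For $O\in\cN_C$, we have natural maps
\[
y\Gamma(\pi_0C)=yG(C,X_C)\to E(|X|_C)\to E(O).
\]
They induce a map $\Gamma\to\Gamma_E$ over the identity of $X$. It is an equivalence by (D2).

\emph{Cofinality.} The colimit $\colim_{O\in\cB}E(O)$ is the colimit of $yG$ over the poset of pairs $(a,O)$ with $a\in P(O)$. The projection of this poset to $P$ is a cartesian fibration. Its fibres are cofiltered by Lemma \ref{lem:pieces}(2), so it is cofinal. The functor $\cI\to P$, $C\mapsto(C,X_C)$, is a right adjoint, and $\cI\to\nabla$ is a localization. Therefore
\[
\colim_{\cB}E\simeq\colim_PyG\simeq\colim_\nabla y\Gamma,
\]
and the last presheaf is terminal when $\Gamma$ is cofinal.
\end{proof}

\subsection{Comparison of configuration spaces}

Let $E$ be a disk assignment. Adjoin $Y$ to $\cB$ as a new terminal object, and set $E(Y)=M$. For $O\in\cB^\rhd$, the fibre $\cB_{/O}[S]$ is the poset of $S$-tuples $(B_i)$ of pairwise disjoint contractible open subsets of $O$. Theorem \ref{svk}, applied to the products $\prod_iB_i$, gives $|\cB_{/O}[S]|\simeq\Conf_S(O)$. So by (D3), $E$ induces maps
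\[
h_S^O:\Conf_S(O)\longrightarrow\Conf_S(EO),
\]
natural in $O\in\cB^\rhd$. By (D2) and (D3), $E$ sends the inclusion of a union of components to a cartesian morphism. Hence these maps are also natural for injections of finite sets. In particular they are equivariant, and they define maps of pairs, up to coherent homotopy,
\[
h^O:(O^2,\Conf_2O)\longrightarrow((EO)^2,\Conf_2EO)
\]
with first component $h_1^O\times h_1^O$.

\begin{lemma}\label{lem:dimension}
If a disk assignment exists, then $\dim Y\leq2d+1$.
\end{lemma}

\begin{proof}
Let $w$ be the generator of $H^1(B\Sigma_2;\Z/2)$. The class $w^{2d+1}$ vanishes on the $2d$-manifold $\Conf_2(M)/\Sigma_2$. Since $h_2^Y$ is equivariant, it also vanishes on $\Conf_2(Y)/\Sigma_2$. An open $q$-cell of $Y$ gives an equivariant map $S^{q-1}\to\Conf_2(Y)$, so $w^{2d+1}$ vanishes on $\R P^{q-1}$. Thus $q\leq2d+1$.
\end{proof}

For the rest of this section, assume that $E$ is cofinal. The elements of $\cB$ containing a given finite subset of $Y$ form a cofiltered poset. So Theorem \ref{svk} and Lemma \ref{lem:criterion} give
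\begin{equation}\label{eq:global}
h_S^Y\simeq\colim_{O\in\cB}h_S^O.
\end{equation}
Each $h_1^O$ with $O\in\cB$ is an equivalence, hence so is $g=h_1^Y:Y\to M$.

Fix a field $\Bbbk$, and let $\ori$ be the orientation system of $M$ with coefficients in $\Bbbk$. Let $u_M\in H^d(M^2,\Conf_2M;\mathrm{pr}_1^*\ori)$ be the Thom class of the diagonal, and put $u=(h^Y)^*u_M$.

\begin{lemma}\label{lem:thom}
For every $x\in Y$, the restriction of $u$ to $(Y,Y\setminus x)\times\{x\}$ is nonzero.
\end{lemma}

\begin{proof}
Since $M$ is closed, the restriction of $u_M$ to $M\times\{g(x)\}$ is the Poincar\'e dual of a point, a nonzero element of $H^d(M;\ori)$. The restriction of $u$ to $Y\times\{x\}$ is its image under the isomorphism $g^*$. This nonzero class is the image of the relative class in the statement.
\end{proof}

\begin{proposition}\label{prop:homologymanifold}
The polyhedron $Y$ is a homology $d$-manifold.
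\end{proposition}

\begin{proof}
Let $x\in Y$. It has an open neighbourhood $B$ that is the open cone on a compact polyhedron $\Lambda$, with vertex $x$. Write points of $B$ as $t\lambda$, with $t\geq0$ and $\lambda\in\Lambda$. We trivialize $g^*\ori$ on $B$ and use coefficients in $\Bbbk$.

As $B^2$ is contractible, the restriction of $u$ to $(B^2,\Conf_2B)$ is $\delta v$ for some $v\in H^{d-1}(\Conf_2B)$. Let $\alpha,\beta\in H^{d-1}(\Lambda)$ be the pullbacks of $v$ along $\lambda\mapsto(\lambda,x)$ and $\lambda\mapsto(x,\lambda)$. By Lemma \ref{lem:thom} and excision, $\alpha\neq0$. In particular $\Lambda$ is nonempty.

For $\lambda\neq\lambda'$, the path $((1-t)\lambda,t\lambda')$, with $0\leq t\leq1$, lies in $\Conf_2B$. It joins $(\lambda,x)$ to $(x,\lambda')$. So the class $\alpha\times1-1\times\beta\in H^{d-1}(\Lambda^2)$ vanishes on the complement of the diagonal.

Choose a base point in $\Lambda$, and let $\gamma\in\widetilde H^*(\Lambda)$ be homogeneous and nonzero. The class $\gamma\times1-1\times\gamma$ vanishes on the diagonal, hence on an open neighbourhood of it. Two classes that vanish on the two members of an open cover have zero product, so
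\[
(\alpha\times1-1\times\beta)\smile(\gamma\times1-1\times\gamma)=0.
\]
The K\"unneth component of this equation in $\widetilde H^*(\Lambda)\otimes\widetilde H^*(\Lambda)$ reads $\alpha\otimes\gamma=\pm\gamma\otimes\beta$. The left side is nonzero, so $\gamma$ is a multiple of $\alpha$.

Thus $\widetilde H^*(\Lambda;\Bbbk)$ is one-dimensional and lies in degree $d-1$, for every field $\Bbbk$. As $\Lambda$ is compact, it has the integral homology of $S^{d-1}$.
\end{proof}

\begin{lemma}\label{lem:acyclic}
The map $h_n^O$ is acyclic for all $O\in\cB^\rhd$ and all $n\geq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:global}, we may assume that $O\in\cB$. The components of $\Conf_n(EO)$ are simply connected because $d\geq3$. It therefore suffices to show that $h_n^O$ is an isomorphism on cohomology with coefficients in each field $\Bbbk$. We adapt the classical computation of the cohomology of $\Conf_n(\R^d)$; see \cite[Part III]{CLM76}.

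Trivialize $\ori$ on $EO$, and let $Z$ be either $O$ or $EO$. Then $Z$ is a polyhedral homology $d$-manifold with contractible components. Restricting $u$ or $u_M$ gives a class $u_Z\in H^d(Z^2,\Conf_2Z)$ that is nonzero on each $(Z,Z\setminus z)\times\{z\}$. There is a unique $v_Z\in H^{d-1}(\Conf_2Z)$ with $\delta v_Z=u_Z$. By naturality, $(h_2^O)^*v_{EO}=v_O$.

Let $W=\Conf_n(Z)$, and write points of $Z\times W$ as $(z_0,z_1,\dots,z_n)$. For $1\leq i\leq n$, let $T_i\subset Z\times W$ be the open set where $z_0\neq z_i$. Let $u_i$ and $v_i$ be the pullbacks of $u_Z$ and $v_Z$ along $(z_0,z_i)$. We claim that
\begin{equation}\label{eq:thomiso}
u_i\smile-\;:\;H^{*-d}(W)\longrightarrow H^*(Z\times W,T_i)
\end{equation}
is an isomorphism.

This map is dual to capping with a cocycle for $u_i$ and projecting to $W$. That chain map restricts naturally over open subsets of $W$. By Theorem \ref{svk}, it suffices to show that it is a quasi-isomorphism over each product $B_1\times\dots\times B_n$ of pairwise disjoint contractible open sets. By excision and homotopy invariance, its source there has homology $H_*(B_i^2,\Conf_2B_i)$. Poincar\'e duality in the orientable homology manifolds $B_i^2$ and $B_i$ \cite[\S V.9]{Bre97} gives
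\[
H_j(B_i^2,\Conf_2B_i)\cong H_c^{2d-j}(B_i)\cong H_{j-d}(B_i).
\]
This is $\Bbbk$ for $j=d$ and zero otherwise. Since $u_Z$ restricts nontrivially to this pair, the claim follows.

The complements of the $T_i$ are disjoint closed sets, and $\bigcap_iT_i=\Conf_{n+1}(Z)$. Hence
\[
H^*(Z\times W,\Conf_{n+1}Z)\cong\bigoplus_iH^*(Z\times W,T_i).
\]
For $a\in H^*(W)$, the coboundary of $v_i\smile a$ is $\pm u_i\smile a$, in the $i$-th summand. By \eqref{eq:thomiso}, the long exact sequence of this pair splits, and
\[
H^*(\Conf_{n+1}Z)\cong H^*(Z\times\Conf_nZ)\oplus\bigoplus_{i=1}^nv_i\smile H^{*-d+1}(\Conf_nZ).
\]
The maps $h^O_\bullet$ commute with forgetting points, so they respect these decompositions. The lemma follows by induction on $n$.
\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{prop:rigidity}
Let $M$ and $N$ be closed $d$-manifolds, and let $E:\cB\to\cDisk_{/M}$ and $E':\cB\to\cDisk_{/N}$ be cofinal disk assignments. Then there is an equivalence $\Phi:\cDisk_{/N}\to\cDisk_{/M}$ over $\Fin$ with $\Phi E'\simeq E$.
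\end{proposition}

We use the notation of Section \ref{sec:chains}, with $\sigma=(S_0\to\dots\to S_r)$ a chain in $\Fin$.

\begin{lemma}\label{lem:chainsacyclic}
For every $O\in\cB^\rhd$, the map $|\cB_{/O}[\sigma]|\to\cDisk_{/EO}[\sigma]$ is acyclic.
\end{lemma}

\begin{proof}
We use induction on $r$. The case $r=0$ is Lemma \ref{lem:acyclic}. For $r>0$, factor the map as
\[
|\cB_{/O}[\sigma]|\longrightarrow|\cB_{/O}[S_r]|\times_{\cDisk_{/EO}[S_r]}\cDisk_{/EO}[\sigma]\longrightarrow\cDisk_{/EO}[\sigma].
\]
The second map is a base change of $h^O_{S_r}$, so it is acyclic. By (C1), the first is a colimit over $O'\in\cB_{/O}[S_r]$. Its terms are obtained from the maps $|\cB_{/O'}[\sigma']|\to\cDisk_{/EO'}[\sigma']$ by restricting to the components that induce the prescribed map $S_{r-1}\to S_r$. These terms are acyclic by induction.
\end{proof}

\begin{lemma}\label{lem:pi1}
For every $d$-manifold $V$ without boundary, the composite $\cDisk_{/V}[\sigma]\to\Conf_{S_r}(V)\to V^{S_r}$ is injective on $\pi_1$.
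\end{lemma}

\begin{proof}
The second map is injective on $\pi_1$ since $d\geq3$. This settles the case $r=0$. For $r>0$, by (C1), a fibre of the first map is a union of components of $\cDisk_{/D}[\sigma']$, where $D$ is a union of disks. By induction, the fundamental groups of these components inject into those of $D^{S_{r-1}}$, so they are trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigidity}]
Form the following pushout of presheaves on the category of simplices of $\Fin$:
\[
\begin{tikzcd}
{|\cB[\sigma]|}\arrow[r,"E"]\arrow[d,"E'"'] & \cDisk_{/M}[\sigma]\arrow[d]\\
\cDisk_{/N}[\sigma]\arrow[r] & \Pi(\sigma).
\end{tikzcd}
\]
By Lemma \ref{lem:chainsacyclic}, all four maps are acyclic.

The composite of the top map with $\cDisk_{/M}[\sigma]\to M^{S_r}$ is
\[
|\cB[\sigma]|\longrightarrow\Conf_{S_r}(Y)\longrightarrow Y^{S_r}\xrightarrow{\ g^{S_r}\ }M^{S_r},
\]
and $g$ is an equivalence. By Lemma \ref{lem:pi1}, the top map therefore has the same kernel on $\pi_1$ as $|\cB[\sigma]|\to Y^{S_r}$. The same argument applies to the left map, so the two kernels agree. By van Kampen's theorem, both maps to $\Pi(\sigma)$ are isomorphisms on $\pi_1$. Being acyclic, they are equivalences.

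We obtain an equivalence $\cDisk_{/N}[\sigma]\simeq\cDisk_{/M}[\sigma]$, natural in $\sigma$ and compatible with the maps from $\cB[\sigma]^\simeq$. By (C2), it comes from an equivalence $\Phi$ as required.
\end{proof}

\section{The main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
The functor $\Gamma_f$ of Section \ref{sec:construction} lies over $X/A$, and it is cofinal by Proposition \ref{prop:cofinal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recognition}]
Necessity is the case $n=1$ of Lemma \ref{lem:criterion}. Conversely, suppose that $\colim_J\Gamma\simeq M$. Sifted colimits of spaces commute with finite products, so $\colim_J\Gamma^r\simeq M^r$ for all $r\geq0$. Apply Proposition \ref{prop:recognition} to $J\subset J^\rhd$, with the cone point sent to $M$, and conclude by Lemma \ref{lem:criterion}.
\end{proof}

We recall why every compact polyhedral homology $d$-manifold $Y$ has a resolution. For $d\leq3$, it is already a manifold. For $d=4$, it is a manifold away from finitely many vertices, whose links are homology $3$-spheres. These bound compact contractible topological manifolds \cite{Fre82}, which one inserts in place of the vertices. For $d\geq5$, Quinn \cite{Qui87} proved that a connected ANR homology manifold has a resolution if and only if a locally defined index equals $1$. This is the case when the space has a manifold point, as every component of $Y$ does.

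\begin{proof}[Proof of Theorem \ref{thm:classification}]
Suppose that (2) holds for some resolution $f$. Cell-like maps between compact ANRs are hereditary equivalences \cite{Lac69}. By Theorem \ref{thm:existence}, $\Phi\circ\Gamma_f$ is a simplicial model of $M$ over $X$.

Conversely, let $\Gamma$ be a simplicial model of $M$ over $X$, and assume first that $d\geq3$. For each $q$, the components of $\Gamma$ indexed by the $q$-skeleton of $X$ form a simplicial object over this skeleton, by (D3). The skeleton is finite, so it has dimension at most $2d+1$ by Proposition \ref{prop:assignment} and Lemma \ref{lem:dimension}. As $q$ is arbitrary, $X$ is finite.

Proposition \ref{prop:assignment} now gives a cofinal disk assignment $E$ with $\Gamma\simeq\Gamma_E$. By Proposition \ref{prop:homologymanifold}, $|X|$ is a homology $d$-manifold. Let $f:N\to|X|$ be any resolution. The disk assignment $E_f$ is cofinal by Lemma \ref{lem:criterion} and Corollary \ref{cor:weakdisk}, because Theorem \ref{svk} gives $\colim_{O\in\cB}\Conf_n(f^{-1}O)\simeq\Conf_n(N)$. Proposition \ref{prop:rigidity} provides an equivalence $\Phi$ with $\Phi E_f\simeq E$. Hence $\Gamma\simeq\Gamma_E\simeq\Phi\circ\Gamma_f$.

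Finally, let $d\leq2$. Let $X'$ be the simplicial set of an ordered triangulation of the torus $T^2$, and let $\Gamma'$ be a model of $T^2$ over $X'$. The degreewise product $\Gamma\times\Gamma':\Delta^{op}\to\cDisk_{/M\times T^2}$ lies over $X\times X'$, and its colimit in $\cS$ is $M\times T^2$. It is cofinal by Theorem \ref{thm:recognition}. By the previous case, $X\times X'$ is finite and $|X|\times T^2$ is a homology $(d+2)$-manifold.

So $X$ is finite and $|X|$ is a homology $d$-manifold, hence a closed manifold. Moreover $|X|\simeq\colim\Gamma\simeq M$. Homotopy equivalent closed manifolds of dimension at most $2$ are homeomorphic. Thus $|X|$, and the source of any resolution of it, are homeomorphic to $M$. This gives (2) for every resolution. Conversely, a homeomorphism $M\cong|X|$ with $X$ finite gives (1), by Theorem \ref{thm:existence}.
\end{proof}

\section{Applications and further prospects}

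\subsection{Manifold calculus and factorization homology}

In the situation of Theorem \ref{thm:existence}, let $F$ be a presheaf on $\cMan^\partial$. The limit of its Taylor tower relative to the boundary is
\[
T_\infty F(M)\simeq\lim_{[p]\in\Delta}F\Big((\partial M\times[0,1))\sqcup\big((X_p\setminus A_p)\times\R^d\big)\Big).
\]
Suppose that $M$ is smooth and compact, and that $F$ is given by embeddings into a smooth manifold of dimension at least $d+3$, fixed on the boundary. Then the left side is $F(M)$ \cite{GW99,GK15}. The pair $(\Delta[1],\partial\Delta[1])$ gives a model for long knots with $p$ intervals in degree $p$, as in \cite{Sin09}.

Dually, if $M$ has no boundary, then $\int_M\mathcal A$ is the realization of a simplicial object with terms $\mathcal A(\R^d)^{\otimes X_p}$. Here $M$ may be open and $|X|$ may have smaller dimension, as for the total space of a vector bundle over $|X|$. Tangential structures can be added as in \cite{HEa}, because they do not change the slice categories \cite[Lemma 2.5]{AF15}.

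The next two examples show that, for closed smooth manifolds, a homeomorphism $|X|\cong M$ is not necessary and a homotopy equivalence is not sufficient.

\begin{example}
Let $d\geq4$, and let $X$ triangulate the suspension of a smooth homology $(d-1)$-sphere that is not simply connected. Then $|X|$ is a homology manifold but not a manifold. Any resolution is a homotopy sphere, hence is homeomorphic to $S^d$. So $X$ underlies a simplicial model of the standard smooth sphere.
\end{example}

\begin{example}
The lens spaces $L(7,1)$ and $L(7,2)$ are homotopy equivalent, but their two-point configuration spaces are not \cite{LS05}. By Theorem \ref{thm:classification} and (D3), a triangulation of one never underlies a simplicial model of the other.
\end{example}

\subsection{Triangulability}

Let $\Theta$ be the homology cobordism group of homology $3$-spheres and $\mu:\Theta\to\Z/2$ the Rokhlin homomorphism, which is surjective. We use three results.
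\begin{itemize}
\item A closed manifold $N$ of dimension at least $5$ is triangulable if and only if $\ks(N)$ lies in the image of $\mu_*:H^4(N;\Theta)\to H^4(N;\Z/2)$ \cite{GS80,Mat78}.
\item The homomorphism $\mu$ vanishes on elements of order $2$ \cite{Man16}.
\item A polyhedral homology manifold of dimension at least $5$ with simply connected vertex links is a topological manifold \cite{Edw80}.
\end{itemize}

\begin{lemma}\label{lem:ks}
If a closed topological manifold $M$ of dimension $d\geq4$ has a simplicial model, then $\ks(M)=\mu_*(a)+b^2$ for some $a\in H^4(M;\Theta)$ and $b\in H^2(M;\Z/2)$.
\end{lemma}

\begin{proof}
Let $X$ underlie the model. Then $|X|\simeq M$, and $|X|$ is a homology $d$-manifold by Theorem \ref{thm:classification}. The vertex links of $N=|X|\times S^1$ are suspensions of connected spaces. So $N$ is a triangulated topological manifold, and $\ks(N)$ is in the image of $\mu_*$.

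Let $\phi$ be the composite $M\to M\times S^1\simeq N$. The stable spherical fibration of the tangent bundle of a closed manifold is a homotopy invariant \cite{Ati61,Spi67}. So the stable difference $\tau_M-\phi^*\tau_N$ lifts to a map $M\to G/\Top$. As $\ks$ is additive, $\ks(M)-\phi^*\ks(N)$ is pulled back from $H^4(G/\Top;\Z/2)$.

The $5$-type of $G/\Top$ is $K(\Z/2,2)\times K(\Z,4)$ \cite{KS77}. This difference is therefore the sum of a square and the reduction of an integral class. Reductions of integral classes lie in the image of $\mu_*$, because $\Z\to\Z/2$ factors through $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:triangulation}]
(1) The $E_8$-manifold is the union of the $E_8$ plumbing with a compact contractible manifold \cite{Fre82}. Collapsing the latter, away from a collar of its boundary, gives a cell-like map onto the plumbing with its boundary coned off. This is a compact polyhedron, so Theorem \ref{thm:existence} applies. Non-triangulability is due to Casson; see \cite[\S2.2]{Man17}.

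(2) The hypothesis forces $d\geq5$. Suppose that $M$ has a model, and write $\ks(M)$ as in Lemma \ref{lem:ks}. The class $a$ has coefficients in a finitely generated subgroup of $\Theta$. Decompose this subgroup into cyclic groups of infinite or prime power order. The map $\mu$ vanishes on the summands of order $2$ and of odd order, so its restriction to the subgroup lifts to $\Z/4$. Hence $\Sq^1\mu_*(a)=0$. Also $\Sq^1(b^2)=0$, so $\Sq^1\ks(M)=0$.

Galewski and Stern constructed a closed $5$-manifold with $\Sq^1\ks\neq0$ \cite{GS79}; see also \cite[\S2.4]{Man17}. Its products with tori give examples for all $d\geq5$.

(3) A triangulable manifold has a model by Theorem \ref{thm:existence}. For the converse, by Lemma \ref{lem:ks} it suffices to show that $b^2$ is the reduction of an integral class. If $H^3(M;\Z)$ has no $2$-torsion, then $b$ itself is such a reduction. If $d=5$, the integral Bockstein of $b^2$ is a torsion element of $H^5(M;\Z)$ whose reduction is $\Sq^1(b^2)=0$. This group is a sum of copies of $\Z$ and $\Z/2$, so the Bockstein vanishes.
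\end{proof}

\subsection{Remaining questions}

Theorem \ref{thm:classification} concerns closed manifolds only, since Lemma \ref{lem:thom} needs a fundamental class. We have not classified the models of open manifolds or of manifolds with boundary. We also do not know whether Theorem \ref{thm:recognition} holds for $d=2$.

Finally, we do not know whether every closed manifold of dimension at least $6$ with a simplicial model is triangulable. By Lemma \ref{lem:ks}, the only possible discrepancy is the class $b^2$, which comes from $\pi_2(G/\Top)=\Z/2$.

\begin{thebibliography}{BLPS}
\small
\bibitem[AF15]{AF15} D. Ayala and J. Francis, Factorization homology of topological manifolds, \emph{J. Topol.} 8 (2015).
\bibitem[Ati61]{Ati61} M. F. Atiyah, Thom complexes, \emph{Proc. London Math. Soc.} 11 (1961).
\bibitem[BLPS]{BLPS} P. Boavida de Brito, P. Lambrechts, D. Pryor and P. A. Songhafouo Tsopm\'en\'e, work on cosimplicial models for manifold calculus, as cited in \cite{HEa,HEc}.
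\bibitem[BW13]{BW13} P. Boavida de Brito and M. Weiss, Manifold calculus and homotopy sheaves, \emph{Homology Homotopy Appl.} 15 (2013).
\bibitem[BW18]{BW18} P. Boavida de Brito and M. Weiss, Spaces of smooth embeddings and configuration categories, \emph{J. Topol.} 11 (2018).
\bibitem[Bre97]{Bre97} G. Bredon, \emph{Sheaf theory}, 2nd ed., Springer, 1997.
\bibitem[CLM76]{CLM76} F. Cohen, T. Lada and J. P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.
\bibitem[Dri04]{Dri04} V. Drinfeld, On the notion of geometric realization, \emph{Mosc. Math. J.} 4 (2004).
\bibitem[Edw80]{Edw80} R. D. Edwards, The topology of manifolds and cell-like maps, \emph{Proc. ICM (Helsinki, 1978)}, 1980.
\bibitem[FN62]{FN62} E. Fadell and L. Neuwirth, Configuration spaces, \emph{Math. Scand.} 10 (1962).
\bibitem[Fre82]{Fre82} M. Freedman, The topology of four-dimensional manifolds, \emph{J. Differential Geom.} 17 (1982).
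\bibitem[FP90]{FP90} R. Fritsch and R. Piccinini, \emph{Cellular structures in topology}, Cambridge Univ. Press, 1990.
\bibitem[GS79]{GS79} D. Galewski and R. Stern, A universal 5-manifold with respect to simplicial triangulations, in \emph{Geometric topology}, Academic Press, 1979.
\bibitem[GS80]{GS80} D. Galewski and R. Stern, Classification of simplicial triangulations of topological manifolds, \emph{Ann. of Math.} 111 (1980).
\bibitem[GK15]{GK15} T. Goodwillie and J. Klein, Multiple disjunction for spaces of smooth embeddings, \emph{J. Topol.} 8 (2015).
\bibitem[GW99]{GW99} T. Goodwillie and M. Weiss, Embeddings from the point of view of immersion theory II, \emph{Geom. Topol.} 3 (1999).
\bibitem[Hat02]{Hat02} A. Hatcher, \emph{Algebraic topology}, Cambridge Univ. Press, 2002.
\bibitem[HH79]{HH79} J.-C. Hausmann and D. Husemoller, Acyclic maps, \emph{Enseign. Math.} 25 (1979).
\bibitem[HE26a]{HEa} R. Haya Enriquez, A simplicial model for manifold calculus through the configuration category, arXiv:2611.24703.
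\bibitem[HE26b]{HEb} R. Haya Enriquez, A stratified version of geometric realizations, arXiv:2611.24680.
\bibitem[HE26c]{HEc} R. Haya Enriquez, Bousfield--Kan spectral sequences for spaces of embeddings in Euclidean spaces, arXiv:2612.46585.
\bibitem[Hin16]{Hin16} V. Hinich, Dwyer--Kan localization revisited, \emph{Homology Homotopy Appl.} 18 (2016).
\bibitem[KS77]{KS77} R. Kirby and L. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Princeton Univ. Press, 1977.
\bibitem[Lac69]{Lac69} R. C. Lacher, Cell-like mappings I, \emph{Pacific J. Math.} 30 (1969).
\bibitem[LS05]{LS05} R. Longoni and P. Salvatore, Configuration spaces are not homotopy invariant, \emph{Topology} 44 (2005).
\bibitem[Lur09]{HTT} J. Lurie, \emph{Higher topos theory}, Princeton Univ. Press, 2009.
\bibitem[Lur17]{HA} J. Lurie, \emph{Higher algebra}, 2017.
\bibitem[Man16a]{Man16} C. Manolescu, Pin(2)-equivariant Seiberg--Witten Floer homology and the triangulation conjecture, \emph{J. Amer. Math. Soc.} 29 (2016).
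\bibitem[Man16b]{Man17} C. Manolescu, Lectures on the triangulation conjecture, arXiv:1607.08163.
\bibitem[Mat78]{Mat78} T. Matumoto, Triangulation of manifolds, \emph{Proc. Sympos. Pure Math.} 32, Part 2 (1978).
\bibitem[McC77]{McC77} C. McCrory, A characterization of homology manifolds, \emph{J. London Math. Soc.} 16 (1977).
\bibitem[Qui87]{Qui87} F. Quinn, An obstruction to the resolution of homology manifolds, \emph{Michigan Math. J.} 34 (1987).
\bibitem[Rap19]{Rap19} G. Raptis, Some characterizations of acyclic maps, \emph{J. Homotopy Relat. Struct.} 14 (2019).
\bibitem[Sin09]{Sin09} D. Sinha, The topology of spaces of knots: cosimplicial models, \emph{Amer. J. Math.} 131 (2009).
\bibitem[Spi67]{Spi67} M. Spivak, Spaces satisfying Poincar\'e duality, \emph{Topology} 6 (1967).
\bibitem[Wei99]{Wei99} M. Weiss, Embeddings from the point of view of immersion theory I, \emph{Geom. Topol.} 3 (1999).
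\end{thebibliography}

\end{document}
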